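\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{mathptmx}
\usepackage[text={16cm,24cm}]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\tomega}{\widetilde{\omega}}

\title[PCA with neighbourhoods of arbitrary size and percolation games]{On probabilistic cellular automata with neighbourhoods of arbitrary size and the absence of draws in percolation games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

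\begin{abstract}
Label each site of $\Z^{2}$ a trap with probability $p$ and a target with probability $q$, and let two players alternately move a token to one of $n$ consecutive sites of the next row. We show that this game has probability $0$ of ending in a draw for every $n \geqslant 2$ whenever $p+q>0$, and that the associated probabilistic cellular automaton (PCA) with a size-$n$ neighbourhood is ergodic. This was known for $n=2$ and $n=3$. The proof also rules out draws in generalized (site and bond) percolation games for all nontrivial parameters, and it determines which order-reversing elementary PCAs are ergodic. On the other hand, for every $n$, allowing one additional move produces draws when $p+q$ is small.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview of the paper}\label{subsec:overview}
This paper concerns a family of $1$-dimensional \emph{probabilistic cellular automata} (PCAs), together with the \emph{percolation games} on $\Z^{2}$ whose outcomes they compute. Both are indexed by an integer $n \geqslant 2$ and by a pair $(p,q)$ in
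\begin{equation}
\mathcal{S} = \{(p,q) \in [0,1]^{2}: 0 < p+q \leqslant 1\}.
\end{equation}
We introduce them briefly here and give the details in \S\ref{sec:objects}.

The PCA $F_{n,p,q}$ acts on configurations $\eta \in \{0,1\}^{\Z}$ and updates all sites independently. The new state of $x$ is $1$ with probability $1-p$ if $\eta(x)=\eta(x+1)=\cdots=\eta(x+n-1)=0$, and it is $1$ with probability $q$ otherwise.

For the games, each site of $\Z^{2}$ is independently labeled a \emph{trap} with probability $p$, a \emph{target} with probability $q$, and \emph{open} with probability $r=1-p-q$. Fix linearly independent vectors $\mathbf{a},\mathbf{d} \in \Z^{2}$. A token starts at the origin, and two players, who see all the labels, alternately move it from its current site $v$ to a site of
\begin{equation}\label{eq:out}
\Out(v)=\{v+\mathbf{a}+j\mathbf{d}: 0 \leqslant j \leqslant n-1\}.
\end{equation}
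Moving to a trap loses the game and moving to a target wins it. The game is a \emph{draw} if neither player can force a win, as always happens when $p=q=0$. The case $n=2$ is the game of Holroyd, Marcovici and Martin \cite{HMM}, and the versions V1--V4 of Bhasin, Karmakar, Podder and Roy \cite{BKPR} are instances of $n=3$. Our two main results are the following.

\begin{theorem}\label{thm:main_1}
For every $n \geqslant 2$ and every $(p,q) \in \mathcal{S}$, the probability of draw in the game with moves \eqref{eq:out} is $0$.
\end{theorem}

\begin{theorem}\label{thm:main_2}
For every $n \geqslant 2$ and every $(p,q) \in \mathcal{S}$, the PCA $F_{n,p,q}$ is ergodic.
\end{theorem}

It is natural to hope that draws are absent for every finite set of forward moves on $\Z^{2}$. This is false: it fails as soon as the sum of the two extreme moves in \eqref{eq:out} is also allowed.

\begin{theorem}\label{thm:draws}
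Fix $n \geqslant 2$, and add the site $v+2\mathbf{a}+(n-1)\mathbf{d}$ to $\Out(v)$ for every $v$. The probability of draw in the resulting game tends to $1$ as $p+q \to 0$. In particular, this holds for the game with moves $(1,0)$, $(0,1)$ and $(1,1)$.
\end{theorem}

Theorems~\ref{thm:main_1} and \ref{thm:main_2} follow from Theorem~\ref{thm:main_3}, in which the sets of moves may be random. Here is an outline of its proof. Stop the game at a distant row and cut that row into long blocks. Consider an auxiliary contest in which one player wants the token to arrive in a block as far to the right as possible, and the other as far to the left. Along the undecided sites of any row, the value of this contest is monotone. We call a site a \emph{fork} if two of its undecided options have different values. From an undecided site, one of the players can drive the token either into a bounded set of forks at which she is to move, or into a single block. We compute the values without revealing the labels that would decide the forks. These labels remain random, and they end the game with probability bounded away from $0$. Since the blocks are long, the forks in question are unlikely to be near the start. Hence a fixed proportion of the games that last a long time are decided later, and this is incompatible with a positive probability of draw.

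Two questions are not settled here. The rate of convergence given by our proof is very poor, and we do not show that the length of the game has exponential tails. Also, our method does not apply to sets of moves with gaps, such as $\{(0,1),(1,1),(3,1)\}$.

\subsection{Brief discussion of the literature}\label{subsec:literature}
We refer to \cite{MM} for a survey of PCAs. G\'acs \cite{Gacs} constructed a non-ergodic $1$-dimensional PCA with positive rates, so noise alone does not imply ergodicity, and each family of automata needs its own argument.

Percolation games were introduced in \cite{HMM}, where Theorems~\ref{thm:main_1} and \ref{thm:main_2} are proved for $n=2$ by constructing a \emph{weight function}. The case $n=3$ is the main result of \cite{BKPR}, which builds a much more elaborate weight function. Casse, Marcovici and Poutrel \cite{CMP} gave shorter proofs for $n \in \{2,3\}$ and $p,q \leqslant 1/2$ by the random walk method of \cite{Casse}, and they record the problem as open for $n \geqslant 4$. The boundary case $q=0$ is special, because it can be treated through the connection with the hard-core model developed in \cite{HMM}. That connection is also used in \cite{HMM} to exhibit draws in dimensions $3$ and higher.

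Weight functions have been applied to related models with $n=2$. In \cite{BKPR2}, edges may be traps as well, and draws are excluded in certain regions of the parameter space. For example, if edges are the only traps and there are no targets, their density is required to be at least $0.157176$. In \cite{BGP}, a computer-assisted argument proves that the NAND automaton with edge noise is ergodic when the noise is small enough. Corollaries~\ref{cor:bond} and \ref{cor:elementary} remove these restrictions.

Our proof is closest in spirit to the work of Gray \cite{Gray}. He showed that a continuous-time spin system on $\Z$ has a unique invariant measure if its rates are strictly positive, periodic, nearest-neighbour, and attractive or repulsive. The idea of proving such a result by following the interfaces (``edges'') between the two extremal trajectories of a monotone system is his, and the boundaries between the level sets of our auxiliary value are discrete-time analogues of these edges. His theorem does not cover our automata, and we do not use it. The mechanism behind Theorem~\ref{thm:draws} is an instance of the erosion phenomenon in Toom's stability theorem \cite{Toom}, although we argue directly.

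\subsection{Organization of the paper}
The games, the PCAs and their envelopes are defined in \S\ref{sec:objects}. There we also state Theorem~\ref{thm:main_3} and deduce from it Theorems~\ref{thm:main_1} and \ref{thm:main_2} and the two corollaries. Two deterministic lemmas are proved in \S\ref{sec:lemmas}. The proof of Theorem~\ref{thm:main_3} occupies \S\ref{sec:reserved}, and that of Theorem~\ref{thm:draws} is in \S\ref{sec:draws}.

\section{The principal objects of this paper}\label{sec:objects}

\subsection{The percolation games}\label{subsec:games}
The map $(x,t) \mapsto x\mathbf{d}+t\mathbf{a}$ is injective, so it suffices to study \eqref{eq:out} with $\mathbf{a}=(0,1)$ and $\mathbf{d}=(1,0)$. We write $H_{t}=\Z \times \{t\}$ for the $t$-th row and $o=(0,0)$ for the origin. Sites in the same row are ordered by their first coordinates. We work in the following more general setting.

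\begin{defn}\label{def:board}
An \emph{ordered board of range $n$} is a random family of non-empty intervals of integers $I(x,t)$, for $x \in \Z$ and $t \geqslant 0$, such that
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $I(x,t) \subseteq \{x,x+1,\ldots,x+n-1\}$;
\item\label{O2} $\min I(x,t)$ and $\max I(x,t)$ are non-decreasing in $x$ for each $t$;
\item\label{O3} the law of the family $(I(x,t)-x)_{x,t}$ is invariant under horizontal shifts.
\end{enumerate}
The game on this board has $\Out(x,t)=I(x,t) \times \{t+1\}$. Its labels are i.i.d.\ as in \S\ref{subsec:overview} and are independent of the board.
\end{defn}

The \emph{standard board} has $I(x,t)=\{x,\ldots,x+n-1\}$ and gives the game of Theorem~\ref{thm:main_1}. When $n=2$, condition \ref{O2} follows from \ref{O1}.

The elements of $\Out(v)$ are called the \emph{options} of $v$. A site is in the class $W$, $L$ or $D$ according as the player about to move from it wins, loses or draws. As usual, traps are placed in $W$ and targets in $L$. We call the player who moves from even rows $\Max$ and the other player $\Min$. The \emph{owner} of a row, and of its sites, is the player who moves from it.

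\subsection{The PCAs}\label{subsec:PCA}
Given a board and a labeling, consider the recursion
\begin{equation}\label{eq:recursion}
\zeta(v)=
\begin{cases}
0 & \text{if $v$ is a trap},\\
1 & \text{if $v$ is a target},\\
1-\max_{w \in \Out(v)}\zeta(w) & \text{if $v$ is open}.
\end{cases}
\end{equation}
It produces a $\{0,1\}$-valued configuration on $H_{t}$ from one on $H_{t+1}$. If the sets $I(x,t)-x$ are i.i.d., each application of \eqref{eq:recursion} is one step of a PCA, which we denote by $F$. For the standard board, $F=F_{n,p,q}$.

We write $F^{t}\nu$ for the law after $t$ steps when the initial law is $\nu$. A PCA $F$ is \emph{ergodic} if it has a unique stationary law $\mu$ and $F^{t}\nu \to \mu$ weakly for every $\nu$.

\subsection{The envelope PCA and its relation to the games}\label{subsec:envelope}
Introduce a third symbol $?$, with $0 \prec {?} \prec 1$ and $1-{?}={?}$. Then \eqref{eq:recursion} makes sense for configurations with values in $\{0,?,1\}$. In the i.i.d.\ case it defines the \emph{envelope} $\widehat{F}$ of $F$, in the terminology of \cite{BMM}. We shall repeatedly use the following evident property:
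\begin{equation}\label{eq:refine}
\text{if $\zeta(v) \neq {?}$ in \eqref{eq:recursion}, then replacing any inputs $?$ by $0$ or $1$ leaves $\zeta(v)$ unchanged.}
\end{equation}

For an integer $S \geqslant 0$, called the \emph{horizon}, let $\zeta_{S}$ equal $?$ on all of $H_{S}$, whatever the labels there, and extend it to $H_{S-1},\ldots,H_{0}$ by \eqref{eq:recursion}. At horizon $S$, a site $v$ is \emph{won by its owner} if $\zeta_{S}(v)=0$, \emph{won by the other player} if $\zeta_{S}(v)=1$, and \emph{undecided} if $\zeta_{S}(v)={?}$. Thus an open site in a row $t<S$ is won by its owner if some option is won by her, and it is won by her opponent if all its options are won by the opponent. Set
\[
\rho_{S}=\Prob[\zeta_{S}(o)={?}].
\]
The next proposition is standard (compare \cite{BMM,HMM}).

\begin{prop}\label{prop:envelope}
If $\zeta_{S}(v) \neq {?}$, then $\zeta_{S'}(v)=\zeta_{S}(v)$ for all $S' \geqslant S$. In particular, $\rho_{S}$ is non-increasing. If $\rho_{S} \to 0$, then the probability of draw is $0$. If, in addition, the sets $I(x,t)-x$ are i.i.d., then $F$ and $\widehat{F}$ are ergodic.
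\end{prop}

\begin{proof}
Suppose $\zeta_{S}(v) \neq {?}$. By \eqref{eq:refine} and induction on the rows, the recursion started from \emph{any} configuration on $H_{S}$ assigns the value $\zeta_{S}(v)$ to $v$. Starting it from the restriction of $\zeta_{S'}$ to $H_{S}$ gives the first assertion. By induction again, a player by whom a site is won has a winning strategy from that site. Hence the probability of draw is at most $\rho_{S}$.

If $\rho_{S} \to 0$, then $\zeta_{S}$ converges almost surely on $H_{0}$ to a $\{0,1\}$-valued configuration, whose law we call $\mu$. In the i.i.d.\ case, place on $H_{S}$ an independent configuration with an arbitrary law $\nu$. The recursion yields a configuration on $H_{0}$ with law $F^{S}\nu$, and this agrees with the limit at each given site with probability at least $1-\rho_{S}$. So $F^{S}\nu \to \mu$ for every $\nu$. Since $F$ is weakly continuous, $\mu$ is stationary, and it is clearly the only stationary law. The same argument applies to $\widehat{F}$.
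\end{proof}

We can now state the result on which Theorems~\ref{thm:main_1} and \ref{thm:main_2} rest.

\begin{theorem}\label{thm:main_3}
Consider an ordered board of range $n \geqslant 2$, and let $(p,q) \in \mathcal{S}$. Put $\theta=p$ if $p>0$, and $\theta=q$ if $p=0$. For all integers $0 \leqslant T<S$ and $M \geqslant 1$,
\begin{equation}\label{eq:main}
\rho_{S} \leqslant \frac{n(T+1)}{M}+\theta^{-2n}(\rho_{T}-\rho_{S})+\theta^{-M}(\rho_{S}-\rho_{S+1}).
\end{equation}
Consequently, $\rho_{S} \to 0$ as $S \to \infty$.
\end{theorem}

Applying Theorem~\ref{thm:main_3} and Proposition~\ref{prop:envelope} to the standard board proves Theorems~\ref{thm:main_1} and \ref{thm:main_2}.

We record two further consequences. In the \emph{generalized percolation game} of \cite{BKPR2}, the moves are $(1,0)$ and $(0,1)$, the sites are labeled as before, and each directed edge is independently a trap with probability $s$. A player who moves along a trap edge loses. As explained in \cite{BKPR2}, the game in which edges may also be targets reduces to this one.

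\begin{cor}\label{cor:bond}
The probability of draw in the generalized percolation game is $0$ whenever $p+q+s>0$.
\end{cor}

\begin{proof}
The case $s=1$ is trivial, so let $s<1$. An open site whose two outgoing edges are traps is in $L$, and we relabel it a target. At every other open site we delete the outgoing trap edge, if there is one. Neither operation changes any outcome. The moves out of traps and targets are irrelevant, so we may resample them with the same law as at the open sites. After the change of coordinates in \S\ref{subsec:games}, we obtain the game on an ordered board of range $2$ with parameters $(p,\,q+rs^{2}) \in \mathcal{S}$.
\end{proof}

An \emph{elementary} PCA has alphabet $\{0,1\}$ and neighbourhood $\{0,1\}$. It is specified by the probabilities $\varphi_{ab}$ that the new state of $x$ is $1$ when $(\eta(x),\eta(x+1))=(a,b)$. We call it \emph{order-reversing} if both $\varphi_{01}$ and $\varphi_{10}$ satisfy $\varphi_{11} \leqslant \varphi_{ab} \leqslant \varphi_{00}$.

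\begin{cor}\label{cor:elementary}
An order-reversing elementary PCA is ergodic if and only if $(\varphi_{00},\varphi_{11}) \neq (1,0)$.
\end{cor}

\begin{proof}
If $(\varphi_{00},\varphi_{11})=(1,0)$, the two constant configurations are exchanged at every step, so the PCA is not ergodic. Suppose otherwise, and let $\gamma=\varphi_{00}+\varphi_{11}-\varphi_{01}-\varphi_{10}$. Exchanging the symbols $0$ and $1$ preserves the hypotheses and changes the sign of $\gamma$, so we may assume $\gamma \geqslant 0$. Take $p=1-\varphi_{00}$ and $q=\varphi_{11}$, so that $(p,q) \in \mathcal{S}$. The non-negative numbers $\varphi_{01}-\varphi_{11}$, $\varphi_{10}-\varphi_{11}$ and $\gamma$ sum to $r$. Let the sets $I(x,t)-x$ be i.i.d., equal to $\{0\}$, $\{1\}$ and $\{0,1\}$ with probabilities proportional to these three numbers (and arbitrary if $r=0$). The PCA $F$ of this board is the given one.
\end{proof}

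For example, the NAND automaton in which each input is flipped with probability $\delta$, studied in \cite{BGP}, has $\varphi_{00}=1-\delta^{2}$, $\varphi_{01}=\varphi_{10}=1-\delta(1-\delta)$ and $\varphi_{11}=1-(1-\delta)^{2}$. It is therefore ergodic for every $\delta \in (0,1/2]$.

\section{Two lemmas in preparation for the proof of Theorem~\ref{thm:main_3}}\label{sec:lemmas}
This section is deterministic. We fix a realization of an ordered board, an arbitrary labeling, a horizon $S$, and a non-decreasing function $A:H_{S} \to \Z$.

Let $v$ be an undecided site in a row $t<S$. Then $v$ is open, it has at least one undecided option, and each of its other options is won by the opponent of its owner. Let $v^{-}$ and $v^{+}$ denote the leftmost and the rightmost undecided option of $v$. We extend $A$ to all undecided sites, row by row, by setting
\begin{equation}\label{eq:index}
A(v)=
\begin{cases}
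A(v^{+}) & \text{if $\Max$ owns $v$},\\
A(v^{-}) & \text{if $\Min$ owns $v$}.
\end{cases}
\end{equation}
We call $A(v)$ the \emph{index} of $v$. By the next lemma, it is the value of the auxiliary contest described in \S\ref{subsec:overview}.

\begin{lemma}\label{lem:order}
If $u \leqslant v$ are undecided sites in a row $t<S$, then $u^{-} \leqslant v^{-}$ and $u^{+} \leqslant v^{+}$. Consequently, $A$ is non-decreasing along the undecided sites of every row.
\end{lemma}

\begin{proof}
If $v^{-}<u^{-}$, then \ref{O2} gives $\min\Out(u) \leqslant \min\Out(v) \leqslant v^{-}<u^{-}$. Since $\Out(u)$ is an interval, $v^{-}$ is then an undecided option of $u$ to the left of $u^{-}$, which is impossible. The inequality $u^{+} \leqslant v^{+}$ is symmetric. All sites of a row have the same owner, so the last assertion follows from \eqref{eq:index} by downward induction on $t$.
\end{proof}

An undecided site $v$ in a row $t<S$ is a \emph{fork} if $A(v^{-})<A(v^{+})$. It is a \emph{pre-fork} if all its undecided options are forks. By convention, $H_{S}$ contains no forks. Whether a site is undecided, a fork or a pre-fork depends on the labeling only through its own label and the labels in later rows.

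Suppose now that $o$ is undecided, and put $i=A(o)$. We follow the path along which each player makes the choice opposite to \eqref{eq:index}. That is, $\beta_{0}=o$ and, for $0 \leqslant t<S$,
\[
\beta_{t+1}=
\begin{cases}
\beta_{t}^{-} & \text{if $\Max$ owns $H_{t}$},\\
\beta_{t}^{+} & \text{if $\Min$ owns $H_{t}$}.
\end{cases}
\]
Let $k$ be the first $t$ for which $\beta_{t}$ is a fork, and let $k=S$ if there is no such $t$. All undecided options of an undecided site that is not a fork have the same index as that site, so $A(\beta_{t})=i$ for all $t \leqslant k$. For $0 \leqslant t \leqslant k$, define
\begin{align*}
C_{t}^{\Max}&=\{v \in H_{t}: v \text{ is undecided},\ A(v)=i,\ v \leqslant \beta_{t}\},\\
C_{t}^{\Min}&=\{v \in H_{t}: v \text{ is undecided},\ A(v)=i,\ v \geqslant \beta_{t}\}.
\end{align*}
Both sets contain $\beta_{t}$. The following lemma says that each player $X$ can keep the token inside her \emph{corridor} $(C^{X}_{t})_{t \leqslant k}$, unless her opponent moves to a site won by $X$.

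\begin{lemma}\label{lem:corridor}
Let $X \in \{\Max,\Min\}$.
\begin{enumerate}[(a)]
\item If $t<k$ and $X$ owns $H_{t}$, then every $v \in C_{t}^{X}$ has an option in $C_{t+1}^{X}$.
\item If $t<k$ and $X$ does not own $H_{t}$, then all undecided options of every $v \in C_{t}^{X}$ lie in $C_{t+1}^{X}$. In particular, $v$ is not a fork.
\item If $k<S$ and $X$ owns $H_{k}$, then all sites of $C_{k}^{X}$ are forks, and they have an option in common.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $X=\Max$. The other case follows by reversing left and right, replacing $A$ by $-A$, and exchanging the names of the players. We use Lemma~\ref{lem:order} throughout.

(a) Here $A(v^{+})=i$ and $\beta_{t+1}=\beta_{t}^{-}$. If $v^{+} \leqslant \beta_{t+1}$, then $v^{+} \in C^{X}_{t+1}$. Otherwise $v^{-} \leqslant \beta_{t}^{-}=\beta_{t+1}<v^{+}$, so $\beta_{t+1}$ is itself an option of $v$.

(b) Here $A(v^{-})=i$ and $\beta_{t+1}=\beta_{t}^{+}$. An undecided option $w$ of $v$ satisfies $v^{-} \leqslant w \leqslant v^{+} \leqslant \beta_{t+1}$. Hence $i=A(v^{-}) \leqslant A(w) \leqslant A(\beta_{t+1})=i$.

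(c) Since $\beta_{k}$ is a fork, $A(\beta_{k}^{-})<A(\beta_{k}^{+})=i$. For $v \in C_{k}^{X}$ we have $v^{-} \leqslant \beta_{k}^{-}$, and therefore
\[
A(v^{-}) \leqslant A(\beta_{k}^{-})<i=A(v^{+}).
\]
So $v$ is a fork. Moreover $v^{-} \leqslant \beta_{k}^{-}<v^{+}$, so $\beta_{k}^{-}$ is an option of $v$.
\end{proof}

\section{The method of reserved labels and the proof of Theorem~\ref{thm:main_3}}\label{sec:reserved}
A trap at a fork is a win for the owner of the fork, and so is a target at a pre-fork that leads to it. Lemma~\ref{lem:corridor} therefore suggests that a bounded number of labels can decide the game. However, the positions of the forks themselves depend on the labels. We get around this by computing the forks in an auxiliary labeling from which the relevant labels have been withheld.

Fix $0 \leqslant T<S$ and $M \geqslant 1$. We treat two cases in parallel.
\begin{itemize}
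\item If $p>0$, then $\lambda$ denotes the label ``trap'', and a \emph{special} site means a fork.
\item If $p=0$, then $\lambda$ denotes the label ``target'', and a \emph{special} site means a pre-fork.
\end{itemize}
In both cases, the label $\lambda$ has probability $\theta>0$.

\subsection{Construction of two coupled labelings}\label{subsec:coupling}
Take the following independent objects: the board; an i.i.d.\ labeling $\omega^{0}$ with parameters $(p,q)$; a uniform element $U$ of $\{0,\ldots,M-1\}$; and i.i.d.\ Bernoulli variables $\xi(v)$, one for each site, with
\[
\Prob[\xi(v)=1]=\frac{\theta}{\theta+r} \geqslant \theta.
\]
On $H_{S}$, put $A(x,S)=\lfloor (x+U)/M \rfloor$. The level sets of this function are called \emph{blocks}, and each consists of $M$ sites.

We define a labeling $\tomega$ on the rows $S-1,S-2,\ldots,0$, in this order. Suppose that it has been defined on the rows $t+1,\ldots,S-1$. Call $v \in H_{t}$ \emph{eligible} if $t \geqslant T$ and $v$ would be special, at horizon $S$, if it were open. Call $v$ \emph{reserved} if it is eligible and $\omega^{0}(v) \in \{\lambda,\text{open}\}$. Set $\tomega(v)=\text{open}$ if $v$ is reserved, and $\tomega(v)=\omega^{0}(v)$ otherwise. By construction,
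\begin{equation}\label{eq:reserved}
\text{the reserved sites are exactly the special sites of $\tomega$ in the rows $T,\ldots,S-1$.}
\end{equation}
Next, define a labeling $\omega$ of all rows by
\[
\omega(v)=
\begin{cases}
\lambda & \text{if $v$ is reserved and $\xi(v)=1$},\\
\text{open} & \text{if $v$ is reserved and $\xi(v)=0$},\\
\omega^{0}(v) & \text{if $v$ is not reserved}.
\end{cases}
\]

Condition on the board, on $U$, and on $\omega^{0}$ and $\xi$ in the rows after $H_{t}$. This determines the eligible sites of $H_{t}$. At each of them, $\omega$ is obtained from $\omega^{0}$ by resampling a label in $\{\lambda,\text{open}\}$ from its conditional law on that set. So the labels $\omega(v)$, $v \in H_{t}$, are conditionally i.i.d.\ with parameters $(p,q)$. It follows that $\omega$ is an i.i.d.\ labeling independent of the board, and we use it as the labeling of our game. From now on, $\zeta_{T}$, $\zeta_{S}$ and $\zeta_{S+1}$ refer to $\omega$.

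We write $\widetilde{\zeta}$ for the states computed from $\tomega$ at horizon $S$. All the objects of \S\ref{sec:lemmas}, namely the indices, the forks, the path $\beta$, the number $k$ and the corridors, will refer to $\tomega$. They are measurable with respect to the $\sigma$-field $\mathcal{G}$ generated by the board, $U$ and $\omega^{0}$, and \emph{the variables $\xi(v)$ are independent of $\mathcal{G}$}.

\subsection{The first step: comparing the two labelings}\label{subsec:compare}
A site with $\widetilde{\zeta}(v) \neq {?}$ is not reserved, so it has the same label in $\tomega$ and $\omega$. By \eqref{eq:refine} and downward induction on the rows,
\begin{equation}\label{eq:compare_1}
\widetilde{\zeta}(v) \neq {?} \quad\Longrightarrow\quad \zeta_{S}(v)=\zeta_{S+1}(v)=\widetilde{\zeta}(v).
\end{equation}
The two labelings also agree on the rows $0,\ldots,T-1$. The first assertion of Proposition~\ref{prop:envelope}, applied to $\tomega$, therefore gives
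\begin{equation}\label{eq:compare_2}
\widetilde{\zeta}(o)={?} \quad\Longrightarrow\quad \zeta_{T}(o)={?}.
\end{equation}
Next we check that a player is never harmed by the reserved labels inside her own corridor.

\begin{lemma}\label{lem:transfer}
Suppose that $\widetilde{\zeta}(o)={?}$. Let $X$ be a player, let $S' \in \{S,S+1\}$, and let $0 \leqslant j \leqslant k$. If $p=0$, assume further that $j<k$ or $k=S$. If every site of $C_{j}^{X}$ is won by $X$ under $\omega$ at horizon $S'$, then so is $o$.
\end{lemma}

\begin{proof}
In this proof, ``won'' refers to $\omega$ and the horizon $S'$. We show by downward induction on $t \leqslant j$ that every site of $C_{t}^{X}$ is won by $X$. This suffices because $o \in C_{0}^{X}$.

Let $t<j$ and $v \in C_{t}^{X}$. Then $v$ is open in $\tomega$, so in $\omega$ it is either open, or reserved and labeled $\lambda$.

Suppose first that $\omega(v)$ is open. If $X$ owns $v$, then $v$ has an option in $C^{X}_{t+1}$ by Lemma~\ref{lem:corridor}(a), and so $v$ is won by $X$. Suppose that $X$ does not own $v$. The options of $v$ that are undecided in $\tomega$ lie in $C^{X}_{t+1}$ by Lemma~\ref{lem:corridor}(b). Its other options are won by $X$ in $\tomega$, and hence in $\omega$ by \eqref{eq:compare_1}. Again $v$ is won by $X$.

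Suppose next that $v$ is reserved and $\omega(v)=\lambda$. If $p>0$, then $v$ is a fork, so $X$ owns it by Lemma~\ref{lem:corridor}(b). Being a trap, $v$ is won by $X$.

If $p=0$, then $v$ is a pre-fork, and we claim that $X$ does not own it. Otherwise $v$ has an option $w \in C_{t+1}^{X}$ by Lemma~\ref{lem:corridor}(a), and $w$ must be a fork. If $t+1<k$, this contradicts Lemma~\ref{lem:corridor}(b). If $t+1=k$, then $j=k$, so $k=S$ by assumption, and $H_{S}$ contains no forks. This proves the claim. Being a target, $v$ is won by $X$.
\end{proof}

We now split the event $\{\zeta_{S}(o)={?}\}$ according to the value of $k$. By \eqref{eq:compare_1}, it is contained in $E_{1} \cup E_{2} \cup E_{3}$, where
\begin{gather*}
E_{1}=\{\widetilde{\zeta}(o)={?},\ k \leqslant T\},\qquad
E_{2}=\{\widetilde{\zeta}(o)={?},\ T<k<S\},\\
E_{3}=\{\widetilde{\zeta}(o)={?},\ k=S,\ \zeta_{S}(o)={?}\}.
\end{gather*}

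\subsection{The second step: an early fork is unlikely}\label{subsec:early}
In this step, ``undecided'' refers to $\tomega$. Call an undecided site of $H_{T+1}$ a \emph{jump} if there is a next undecided site to its right and that site has a larger index.

The joint law of the board, $\omega^{0}$ and the partition of $H_{S}$ into blocks is invariant under horizontal shifts. Our construction uses the indices only by comparing them with one another. Hence every site of $H_{T+1}$ has the same probability $\pi$ of being a jump.

By Lemma~\ref{lem:order}, distinct jumps have distinct indices. By \ref{O1} and \eqref{eq:index}, the index of an undecided site $(x,T+1)$ equals $A(y,S)$ for some $y \in [x,x+nS]$. So the number of jumps $(x,T+1)$ with $0 \leqslant x<K$ is at most $(K+nS)/M+2$. Taking expectations, dividing by $K$ and letting $K \to \infty$, we get $\pi \leqslant 1/M$.

On $E_{1}$, the sites $\beta_{k}^{-}$ and $\beta_{k}^{+}$ have different indices and lie in a row $k+1 \leqslant T+1$. From each of them, follow the moves in \eqref{eq:index}, which preserve the index, until $H_{T+1}$ is reached. We arrive at two undecided sites with different indices, whose first coordinates lie in $[0,(n-1)(T+1)]$. Hence there is a jump $(x,T+1)$ with $0 \leqslant x<(n-1)(T+1)$, and
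\begin{equation}\label{eq:E1}
\Prob[E_{1}] \leqslant \frac{n(T+1)}{M}.
\end{equation}

\subsection{The third step: a late fork can decide the game}\label{subsec:late}
On $E_{2}$, let $X$ be the owner of $H_{k}$. By Lemma~\ref{lem:corridor}(c) and \ref{O1}, the set $C_{k}^{X}$ consists of forks and is contained in an interval of $n$ sites.

If $p>0$, put $j=k$. Then $C_{j}^{X}$ consists of at most $n$ forks, which are owned by $X$.

If $p=0$, put $j=k-1$. By Lemma~\ref{lem:corridor}(b), all undecided options of the sites of $C_{j}^{X}$ lie in $C_{k}^{X}$. So $C_{j}^{X}$ consists of at most $2n-1$ pre-forks, which are not owned by $X$.

In both cases $T \leqslant j<S$, so all sites of $C_{j}^{X}$ are reserved by \eqref{eq:reserved}. In both cases, too, a site of $C_{j}^{X}$ that carries the label $\lambda$ is won by $X$. The event $E_{2}$ and the set $C_{j}^{X}$ are $\mathcal{G}$-measurable. Thus on $E_{2}$, conditionally on $\mathcal{G}$, we have $\xi=1$ throughout $C_{j}^{X}$ with probability at least $\theta^{2n}$. When this happens, Lemma~\ref{lem:transfer} gives $\zeta_{S}(o) \neq {?}$, whereas $\zeta_{T}(o)={?}$ by \eqref{eq:compare_2}. Therefore
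\begin{equation}\label{eq:E2}
\theta^{2n}\Prob[E_{2}] \leqslant \Prob[\zeta_{T}(o)={?},\ \zeta_{S}(o) \neq {?}]=\rho_{T}-\rho_{S}.
\end{equation}

\subsection{The final step and the conclusion of the proof}\label{subsec:final}
On $E_{3}$, both $C_{S}^{\Max}$ and $C_{S}^{\Min}$ lie in the block $B$ with index $A(o)$. The event $E_{3}$ and the block $B$ are determined by the board, $U$, $\xi$, and $\omega^{0}$ on the rows $0,\ldots,S-1$. On $H_{S}$ we have $\omega=\omega^{0}$, and these labels are independent of all of that data. So, conditionally on $E_{3}$, every site of $B$ carries the label $\lambda$ with probability $\theta^{M}$.

When this happens, all sites of $B$ are won by one and the same player $X$ at horizon $S+1$. Lemma~\ref{lem:transfer}, with $j=k=S$ and $S'=S+1$, then gives $\zeta_{S+1}(o) \neq {?}$. Therefore
\begin{equation}\label{eq:E3}
\theta^{M}\Prob[E_{3}] \leqslant \Prob[\zeta_{S}(o)={?},\ \zeta_{S+1}(o) \neq {?}]=\rho_{S}-\rho_{S+1}.
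\end{equation}
Combining \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3} proves \eqref{eq:main}.

Finally, let $\rho=\lim_{S}\rho_{S}$, which exists by Proposition~\ref{prop:envelope}. Letting $S \to \infty$ in \eqref{eq:main}, with $T$ and $M$ fixed, we obtain
\[
\rho \leqslant \frac{n(T+1)}{M}+\theta^{-2n}(\rho_{T}-\rho).
\]
Letting $M \to \infty$ and then $T \to \infty$ shows that $\rho=0$. This completes the proof of Theorem~\ref{thm:main_3}. \qed

\section{One additional move and the proof of Theorem~\ref{thm:draws}}\label{sec:draws}
In the coordinates of \S\ref{subsec:games}, the moves are now $(j,1)$ for $0 \leqslant j \leqslant n-1$, together with $c=(n-1,2)$. Write $b_{-}=(0,1)$ and $b_{+}=(n-1,1)$ for the two extreme moves, so that $c=b_{-}+b_{+}$. For $z=(x,t)$, put
\[
t(z)=t \qquad\text{and}\qquad u(z)=2x-(n-1)t.
\]
Then $u(b_{\pm})=\pm(n-1)$, and every other move $b$ has $|u(b)| \leqslant n-2$.

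For $z \in W \cup L$, let $\tau(z)$ be the least number of moves within which the winner can force a win, with $\tau=0$ at traps and targets. This number is finite by K\"onig's lemma. All options of an open site in $L$ are in $W$ and have smaller $\tau$. An open site in $W$ has an option in $L$ with smaller $\tau$.

\begin{lemma}\label{lem:descend}
Let $z \in L$, and suppose that $z$, $z+b_{-}$ and $z+b_{+}$ are open. For each sign $\sigma \in \{-,+\}$, there is $z' \in L$ with
\[
\tau(z')<\tau(z), \qquad t(z')-t(z) \in \{2,3\}, \qquad 1 \leqslant \sigma\,\bigl(u(z')-u(z)\bigr) \leqslant 2(n-1).
\]
\end{lemma}

\begin{proof}
The site $z+b_{\sigma}$ is open and in $W$, so it has an option $z'=z+b_{\sigma}+b$ in $L$ with $\tau(z')<\tau(z)$. We cannot have $b=b_{-\sigma}$, because $z+b_{\sigma}+b_{-\sigma}=z+c$ is an option of $z$ and hence is in $W$. So $-(n-2) \leqslant \sigma u(b) \leqslant n-1$, and the bounds follow.
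\end{proof}

\begin{lemma}\label{lem:tube}
Let $g:[0,\infty) \to \mathbb{R}$ be $\frac{1}{3}$-Lipschitz with $g(0)=0$. For $t(z) \geqslant 0$, put $e(z)=u(z)-g(t(z))$. If every site with $t(z) \geqslant 0$ and $|e(z)| \leqslant 4n$ is open, then $o \in D$.
\end{lemma}

\begin{proof}
Suppose that some site with $t(z) \geqslant 0$ and $|e(z)| \leqslant 2n$ is in $L$, and choose one with minimal $\tau(z)$. The sites $z$ and $z+b_{\pm}$ are open. Apply Lemma~\ref{lem:descend} with $\sigma=+$ if $e(z) \leqslant 0$, and with $\sigma=-$ otherwise. Since $|g(t(z'))-g(t(z))| \leqslant 1$, we get
\[
0 \leqslant \sigma\,\bigl(e(z')-e(z)\bigr) \leqslant 2n-1.
\]
Hence $|e(z')| \leqslant 2n$, which contradicts the minimality of $\tau(z)$.

The origin and its options all satisfy $|e| \leqslant 2n$, so none of them is in $L$. As the origin is open, it is not in $W$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:draws}]
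For integers $i$ and $j \geqslant 0$ with $i+j$ even, call $(i,j)$ \emph{good} if all sites $z$ with $3j \leqslant t(z)<3j+3$ and $|u(z)-i| \leqslant 4n+1$ are open. Suppose that there is an infinite sequence of good points $(i_{j},j)_{j \geqslant 0}$ with $i_{0}=0$ and $|i_{j+1}-i_{j}|=1$. Then the piecewise linear function with $g(3j)=i_{j}$ satisfies the hypothesis of Lemma~\ref{lem:tube}, and the game is a draw.

The indicators of the good points form a field whose range of dependence is bounded in terms of $n$, and whose marginals tend to $1$ uniformly as $p+q \to 0$. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, such a field stochastically dominates an i.i.d.\ Bernoulli field whose density tends to $1$. In i.i.d.\ oriented site percolation on this lattice, the probability of an infinite open path from the origin tends to $1$ with the density (see \cite[\S 10]{Durrett}). So the probability of draw tends to $1$.

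The last assertion of the theorem is the case $n=2$, $\mathbf{a}=(1,0)$, $\mathbf{d}=(-1,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKPR}
D.~Bhasin, S.~Karmakar, M.~Podder and S.~Roy.
On a class of probabilistic cellular automata with size-$3$ neighbourhood and their applications in percolation games.
arXiv:2208.11670, 2022.

\bibitem{BKPR2}
D.~Bhasin, S.~Karmakar, M.~Podder and S.~Roy.
Generalized percolation games on the $2$-dimensional square lattice, and ergodicity of associated probabilistic cellular automata.
arXiv:2405.12199, 2024.

\bibitem{BGP}
G.~Bresler, C.~Guo and Y.~Polyanskiy.
Linear programs with polynomial coefficients and applications to 1D cellular automata.
arXiv:2204.06357, 2022.

\bibitem{BMM}
A.~Bu\v{s}i\'c, J.~Mairesse and I.~Marcovici.
Probabilistic cellular automata, invariant measures, and perfect sampling.
\emph{Adv. in Appl. Probab.}, 45:960--980, 2013.

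\bibitem{Casse}
J.~Casse.
Ergodicity of some probabilistic cellular automata with binary alphabet via random walks.
\emph{Electron. J. Probab.}, 28, 2023.

\bibitem{CMP}
J.~Casse, I.~Marcovici and M.~Poutrel.
Ergodicity of the hard-core PCA with a random walk method.
arXiv:2506.18632, 2025.

\bibitem{Durrett}
R.~Durrett.
Oriented percolation in two dimensions.
\emph{Ann. Probab.}, 12:999--1040, 1984.

\bibitem{Gacs}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.}, 103:45--267, 2001.

\bibitem{Gray}
L.~F.~Gray.
The positive rates problem for attractive nearest neighbor spin systems on $\Z$.
\emph{Z. Wahrsch. Verw. Gebiete}, 61:389--404, 1982.

\bibitem{HMM}
A.~E.~Holroyd, I.~Marcovici and J.~B.~Martin.
Percolation games, probabilistic cellular automata, and the hard-core model.
\emph{Probab. Theory Related Fields}, 174:1187--1217, 2019.

\bibitem{LSS}
T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey.
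Domination by product measures.
\emph{Ann. Probab.}, 25:71--95, 1997.

\bibitem{MM}
J.~Mairesse and I.~Marcovici.
Around probabilistic cellular automata.
\emph{Theoret. Comput. Sci.}, 559:42--72, 2014.

\bibitem{Toom}
A.~L.~Toom.
Stable and attractive trajectories in multicomponent systems.
In \emph{Multicomponent Random Systems}, pages 549--575. Dekker, New York, 1980.

\end{thebibliography}

\end{document}
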